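\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ac}{\nu_{\rm ac}}
\newcommand{\w}{{\rm w}}
\newcommand{\gain}{{\rm gain}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A proof of the $\frac{3}{11}$-conjecture for\\ acyclic matchings in subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching in a graph $G$ is acyclic if the vertices it covers induce a forest, and $\ac(G)$ denotes the largest size of such a matching. Let $G$ be a connected graph with $n$ vertices, $m$ edges and maximum degree at most~$3$. In 2018 F\"urst and Rautenbach proved that $\ac(G) \ge \frac14 n$ for $n \ge 7$, and they conjectured that $\ac(G) \ge \frac{3}{11}n - c$ for an absolute constant~$c$. We prove their conjecture by showing that $\ac(G) \ge \frac{1}{11}(3n-4)$ unless $G = K_{3,3}$, and we determine the infinite family of graphs that attain this bound. We also show that $\ac(G) \ge \frac16(3n-m-3)$. For every edge density, the larger of the two bounds is asymptotically best possible.
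\end{abstract}

\section{Introduction}

A matching $M$ in a graph $G$ \emph{covers} the ends of its edges, and we write $V(M)$ for the set of covered vertices. The matching is \emph{acyclic} if $G[V(M)]$ is a forest. The \emph{acyclic matching number} $\ac(G)$ is the largest size of an acyclic matching in $G$. This parameter was introduced by Goddard, Hedetniemi, Hedetniemi and Laskar~\cite{GHHL}. It lies between the induced matching number and the matching number, and it is NP-hard to compute. Lower bounds for graphs of bounded degree are studied in~\cite{BFR,BR,FR}.

All graphs are finite and simple. We write $n(G)$, $m(G)$ and $c(G)$ for the numbers of vertices, edges and components of $G$, and $n_i(G)$ for the number of vertices of degree~$i$. The set of neighbors of $v$ is $N_G(v)$. A \emph{leaf} is a vertex of degree~$1$. A graph is \emph{subcubic} if all its degrees are at most~$3$. An \emph{exit edge} of a vertex set $X$, or of a subgraph with vertex set $X$, is an edge with exactly one end in~$X$.

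In a copy of $K_{2,3}$, not necessarily induced, we call the two vertices of the smaller side \emph{poles} and the other three vertices \emph{ports}. Adding an edge between two ports of $K_{2,3}$ gives the graph $K_4^+$ of Figure~\ref{fig}(a). A \emph{free port} of $G$ is a vertex that has degree~$2$ in $G$ and lies in a copy of $K_{2,3}$ in $G$.

\section{Motivation and known results}

Baste and Rautenbach~\cite{BR} proved that $\ac(G) \ge m(G)/\Delta^2$ for every graph $G$ of maximum degree~$\Delta$. Baste, F\"urst and Rautenbach~\cite{BFR} obtained a bound in terms of the order that is aimed at large~$\Delta$. For subcubic graphs the strongest result is due to F\"urst and Rautenbach.

\begin{theorem}[\cite{FR}]
\label{thm:FR}
If $G \notin \{K_1, K_{2,3}, K_4^+, K_{3,3}\}$ is a connected subcubic graph of order~$n$, then $\ac(G) \ge \frac14 n$.
\end{theorem}

Several small graphs attain this bound. F\"urst and Rautenbach expected large connected graphs to do better. They linked copies of $K_{2,3}$ to obtain arbitrarily large connected subcubic graphs with $\ac(G) = \frac{3}{11}n$, and conjectured that this ratio is the correct one.

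\begin{conjecture}[\cite{FR}]
\label{conj}
There is a constant $c$ such that $\ac(G) \ge \frac{3}{11}n(G) - c$ for every connected subcubic graph $G$.
\end{conjecture}

To our knowledge, the coefficient $\frac14$ in Theorem~\ref{thm:FR} has not been improved before. The paper~\cite{FR} ends by asking for lower bounds, for graphs of bounded degree, that are essentially tight at every density.

\section{Main results}

We first describe the extremal graphs, which extend the examples in~\cite{FR}. Let $T$ be a subcubic tree with bipartition $(H,S)$ in which every vertex of $H$ has degree~$3$. We allow $T$ to be a single vertex of $S$. Counting edges gives $|S| = 2|H|+1$. An \emph{expansion} of $T$ is obtained by replacing some vertices of $S$ with \emph{units}, as follows.
\begin{itemize}
\item Any vertex of $S$ may be replaced with a $K_{2,3}$. Its edges are attached to distinct ports.
\item A vertex of $S$ of degree at most~$1$ may instead be replaced with a $K_4^+$. Its edge, if it has one, is attached to the vertex of degree~$2$.
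\end{itemize}
The vertices of $H$ are the \emph{hubs} of the expansion. Let $\cF$ be the family of expansions in which all vertices of $S$ have been replaced; see Figure~\ref{fig}(b).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.65,thick,v/.style={circle,draw,fill=white,inner sep=1.4pt}]
\node[v] (p) at (0,1.1) {};
\node[v] (a) at (-1,0) {};
\node[v] (b) at (1,0) {};
\node[v] (c) at (-1,-1.5) {};
\node[v] (d) at (1,-1.5) {};
\draw (a)--(p)--(b)--(c)--(a)--(d)--(b) (c)--(d);
\node at (0,-2.4) {\small (a) $K_4^+$};
\node[v,fill=black] (h) at (7,1.3) {};
\foreach \i/\x in {1/4.6,2/7,3/9.4}{
  \node[v] (t\i) at (\x,0.3) {};
  \node[v] (l\i) at (\x-0.8,-0.6) {};
  \node[v] (r\i) at (\x+0.8,-0.6) {};
  \node[v] (m\i) at (\x,-0.6) {};
  \node[v] (s\i) at (\x,-1.5) {};
  \draw (h)--(t\i)--(l\i)--(s\i)--(r\i)--(t\i) (l\i)--(m\i)--(r\i);
}
\node at (7,-2.4) {\small (b) A graph in $\cF$};
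\foreach \i/\x in {4/13.2,5/15.4}{
  \node[v] (t\i) at (\x,1.1) {};
  \node[v] (l\i) at (\x-0.7,-0.2) {};
  \node[v] (r\i) at (\x+0.7,-0.2) {};
  \node[v] (s\i) at (\x,-1.5) {};
  \draw (t\i)--(l\i)--(s\i)--(r\i)--(t\i);
}
\draw (t4)--(t5) (s4)--(s5);
\node at (14.3,-2.4) {\small (c) $R_8$};
\end{tikzpicture}
\caption{Three special graphs. The black vertex is a hub.}
\label{fig}
\end{figure}

Our main theorem proves Conjecture~\ref{conj} and identifies the graphs attaining the bound.

\begin{theorem}
\label{thm:main}
If $G \ne K_{3,3}$ is a connected subcubic graph of order~$n$, then
\[
\ac(G) \ge \frac{3n-4}{11},
\]
with equality if and only if $G \in \cF$.
\end{theorem}

The family $\cF$ contains infinitely many cubic graphs, so the bound is also best possible for cubic graphs. For sparse graphs the following bound is stronger.

\begin{theorem}
\label{thm:sparse}
If $G$ is a connected subcubic graph of order~$n$ and size~$m$, then $\ac(G) \ge \frac16(3n-m-3)$.
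\end{theorem}

Together the two theorems answer the density question of~\cite{FR} for connected subcubic graphs.

\begin{corollary}
\label{cor}
Let $1 \le \rho \le \frac32$. Over all sequences of connected subcubic graphs with $n \to \infty$ and $m/n \to \rho$, the smallest value of $\liminf \ac/n$ is $\max\{\frac12 - \frac{\rho}{6}, \frac{3}{11}\}$.
\end{corollary}

Section~\ref{S:overview} derives Theorem~\ref{thm:main} from a weighted statement, Theorem~\ref{thm:key}. Section~\ref{S:tools} collects the special graphs and the reductions that we need, and Section~\ref{S:proof} proves Theorem~\ref{thm:key}. Theorem~\ref{thm:sparse} and Corollary~\ref{cor} are proved in Section~\ref{S:density}.

\section{Overview of the proof of Theorem~\ref{thm:main}}
\label{S:overview}

We adapt the method by which Bre\v{s}ar, Dravec and Henning~\cite{BDH} proved the $\frac38$-conjecture for independent domination in cubic graphs. Following Dorbec, Henning, Montassier and Southey~\cite{DHMS}, they weight each vertex according to its degree. They then correct the sum by a structural weight, which accounts for an infinite bad family and for certain local configurations, both built from copies of $K_{2,3}$.

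The same subgraph is the obstacle here. A typical reduction removes four vertices to obtain one matching edge, which on its own gives only the ratio~$\frac14$. Degree weights let us recover the difference from the vertices whose degrees drop. However, graphs in $\cF$ can have many vertices of degree~$2$, and the structural weight must cancel their extra weight. As we are proving a lower bound, the structural weight is subtracted. Penalties for the three components $K_{2,3}$, $K_4^+$ and $K_{3,3}$ already appear in~\cite{FR}.

\subsection{The vertex weight}

In a subcubic graph $G$, a vertex $v$ of degree $0$, $1$, $2$ or $3$ has weight $\w_G(v) = 8$, $8$, $7$ or $6$, respectively. The \emph{vertex weight} of $G$ is
\[
\w(G) = 8n_0(G) + 8n_1(G) + 7n_2(G) + 6n_3(G).
\]

\subsection{The structural weight}

Let $R_8$ be the graph in Figure~\ref{fig}(c). The family $\cB$ of \emph{bad graphs} consists of $R_8$ and of all expansions in which every vertex of $S$ of degree at least~$2$ has been replaced. Thus $\cB$ contains $\cF$, and it also contains graphs such as $K_1$ and $K_{1,3}$. Let $b(G)$ be the number of bad components of $G$, and let $s(G)$ be the number of free ports of $G$. The \emph{structural weight} of $G$ is
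\[
\Theta(G) = 7c(G) + b(G) + s(G).
\]

\subsection{The total weight}

The \emph{total weight} of $G$ is $\Omega(G) = \w(G) - \Theta(G)$. It is convenient to charge $s(G)$ to the free ports themselves. The \emph{reduced weight} $\omega_G(v)$ is $6$ if $v$ is a free port, and is $\w_G(v)$ otherwise. Writing $\omega_G(X)$ for the sum of the reduced weights over a set $X$, we have
\begin{equation}
\label{eq:Omega}
\Omega(G) = \omega_G(V(G)) - 7c(G) - b(G).
\end{equation}
Our key result is the following.

\begin{theorem}
\label{thm:key}
If $G$ is a subcubic graph with no component isomorphic to $K_{3,3}$, then $22\,\ac(G) \ge \Omega(G)$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $G \ne K_{3,3}$ be connected, subcubic and of order~$n$. Every reduced weight is at least~$6$, and a bad graph outside $\cF$ has a vertex of reduced weight at least~$7$. So if $G \notin \cF$, then $22\,\ac(G) \ge 6n-7$ by~\eqref{eq:Omega}, and hence $11\,\ac(G) > 3n-4$. If $G \in \cF$ has $h$ hubs, then Proposition~\ref{prop:exp} below gives $n = 11h+5$ and $\ac(G) = 3h+1$, so $11\,\ac(G) = 3n-4$.

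\section{Special graphs and reductions}
\label{S:tools}

\subsection{Expansions and the bad family $\cB$}

\begin{proposition}
\label{prop:exp}
Let $G$ be an expansion with $h$ hubs and $j$ units, of which $j'$ are copies of $K_4^+$. Then $n(G) = 3h+1+4j$, $m(G) = 3h+6j+j'$ and $\ac(G) = h+j$.
\end{proposition}

\begin{proof}
The order and size follow from the construction. Every edge meets a hub or lies in a unit. The ends of two disjoint edges of a unit induce a graph with a cycle. Hence $\ac(G) \le h+j$.

Now root $T$ at a vertex of $S$, and select an edge from each hub to one of its children. Each unit meets at most one selected edge. In each unit, add an edge from a pole to a port that is not yet covered. The covered vertices of each unit induce a path, and every cycle of $G$ lies in a unit. We obtain an acyclic matching of size $h+j$.
\end{proof}

\begin{proposition}
\label{prop:bad}
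Every $G \in \cB$ satisfies $22\,\ac(G) \ge \Omega(G)$. If $G \ne R_8$, then the following also hold.
\begin{enumerate}
\item[{\rm (a)}] Every vertex of degree~$2$ is a free port, and every copy of $K_{2,3}$ spans a unit.
\item[{\rm (b)}] No two hubs are adjacent. The neighbor of a leaf is a hub, and the exit edges of a unit lead to distinct hubs.
\item[{\rm (c)}] Deleting a hub leaves three components, each containing a unit or a leaf of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Omega(R_8) = 52-8 = 44$, and $R_8$ has an induced path on four vertices, so $\ac(R_8) \ge 2$. A bad expansion with $h$ hubs and $j$ units has
\[
\Omega(G) = 6h + 30j + 8(2h+1-j) - 8 = 22(h+j) = 22\,\ac(G).
\]
Properties (a)--(c) are immediate from the construction.
\end{proof}

\subsection{Deleting and splicing}

Throughout this subsection $G$ is a subcubic graph. Our first reduction deletes a set of vertices, as in~\cite{FR}.

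\begin{fact}
\label{fact:delete}
Let $X \subset V(G)$. Every vertex $t \notin X$ satisfies $\omega_{G-X}(t) \ge \omega_G(t)$. If $uv$ is an edge of $G[X]$ and at most one exit edge of $X$ meets $\{u,v\}$, then $\ac(G) \ge \ac(G-X)+1$.
\end{fact}

\begin{proof}
If $t$ has degree~$3$ in $G$, then $\omega_G(t)$ has the smallest possible value. If $t$ has degree at most~$1$ in $G-X$, then $\omega_{G-X}(t)$ has the largest possible value. Otherwise $t$ has degree~$2$ in both graphs, and if it is a free port of $G-X$, then it is a free port of $G$. For the second statement, add $uv$ to a maximum acyclic matching of $G-X$.
\end{proof}

Our second reduction uses the familiar operation of suppressing two adjacent vertices of degree~$2$, which is also applied in~\cite{BDH}. Let $xuvy$ be an induced path in $G$. Its \emph{side set} $Z$ consists of the neighbors of $u$ and $v$ that are not on the path. \emph{Splicing} the path produces the subcubic graph
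\[
G' = \big(G - (Z \cup \{u,v\})\big) + xy.
\]
Thus $G-Z$ arises from $G'$ by subdividing $xy$ twice. In particular, $G'$ is connected if $G-Z$ is.

\begin{fact}
\label{fact:splice}
With this notation, $\ac(G) \ge \ac(G')+1$. If a vertex $t$ of $G'$ satisfies $\omega_{G'}(t) < \omega_G(t)$, then the difference is~$1$, the vertex $t$ has degree~$2$ in both graphs, and $t$ lies in a copy of $K_{2,3}$ in $G'$ that contains the edge $xy$.
\end{fact}

\begin{proof}
Let $M'$ be an acyclic matching of $G'$. If $xy \in M'$, replace it with $xu$ and $vy$. Otherwise add $uv$. The new matching covers $V(M') \cup \{u,v\}$. A cycle on this set would lie in $G-Z$, and would give a cycle of $G'[V(M')]$. So the new matching is acyclic. No degree is larger in $G'$ than in $G$, so the second statement follows as in Fact~\ref{fact:delete}.
\end{proof}

The next fact limits the weight that can be lost in a splice.

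\begin{fact}
\label{fact:two}
Let $e$ be an edge of a connected subcubic graph $G \ne K_{2,3}$. At most two vertices of degree~$2$ lie in copies of $K_{2,3}$ that contain~$e$.
\end{fact}

\begin{proof}
Let $e = ap$, and consider only copies that contain $e$ and a vertex of degree~$2$. Each has $a$ or $p$ as a pole. A copy with pole $a$ has ports $N_G(a)$, and its port of degree~$2$ determines its other pole $a'$. So there is at most one copy with pole~$a$. Likewise there is at most one with pole~$p$, say with other pole~$p'$. If only one of the two copies exists, then it has at most two vertices of degree~$2$, since $G \ne K_{2,3}$. If both exist, then $p$ and $p'$ are ports of the first, and $a$ and $a'$ are ports of the second. These four vertices have degree~$3$, so each copy has only one vertex of degree~$2$.
\end{proof}

\subsection{Leaves and terminal blocks}

A \emph{terminal block} of $G$ is a $2$-connected induced subgraph $C$ with at most one exit edge. If there is an exit edge, we denote it by $rr'$ with $r \in V(C)$, and call $r$ the \emph{root}. If $G$ is connected, then no vertex of $C$ other than $r$ is a cut vertex of $G$. When $C$ has no root, conditions such as $z \ne r$ are considered to hold.

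\begin{lemma}
\label{lem:end}
Let $G$ be a connected subcubic graph of order at least~$3$ with no terminal block. Then there are a set $X \subset V(G)$ and an integer $k \ge 1$ such that $G-X$ is nonempty and connected, $\ac(G) \ge \ac(G-X)+k$, and one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] $k=1$, and $X$ consists of a leaf and its neighbor, which has degree~$2$.
\item[{\rm (b)}] $k=1$, and $X$ consists of two leaves and their common neighbor, which has degree~$3$.
\item[{\rm (c)}] $X$ consists of $k$ leaves, $k$ vertices of degree~$3$, and one further vertex of degree at least~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^\circ$ be obtained by deleting all leaves of $G$. If $G^\circ$ has a vertex $u$ of degree at most~$1$, let $X$ consist of $u$ and $\deg_G(u)-1$ of its leaf neighbors. By Fact~\ref{fact:delete}, we obtain (a) or~(b).

Otherwise an end-block $C$ of $G^\circ$ is $2$-connected, and all but at most one of its exit edges in $G$ lead to leaves. Since $C$ is not terminal, it has at least two exit edges. Choose an exit edge $rr'$, with $r \in V(C)$, such that all the others lead to leaves. Let $A \ne \emptyset$ be the set of ends in $C$ of these other exit edges.

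Suppose that some $u \in A$ has a neighbor $z \in V(C) \setminus (A \cup \{r\})$. Then $G-z$ is connected, and $u$ and its leaf neighbor $v$ form a pendant path in it. By Fact~\ref{fact:delete}, the set $X = \{u,v,z\}$ satisfies~(c) with $k=1$.

If there is no such vertex, then $C$ is a cycle with vertex set $A \cup \{r\}$, because all these vertices have degree~$2$ in $C$. Let $X$ consist of $V(C)$ and the leaves adjacent to $A$. The $k = |A|$ pendant edges at $A$ can be added to any acyclic matching of $G-X$, since $r$ stays uncovered. This gives~(c).
\end{proof}

\section{Proof of the key result}
\label{S:proof}

Suppose that Theorem~\ref{thm:key} is false, and let $G$ be a counterexample of minimum order~$n$. The proof has four parts. Part~1 finds a terminal block $C$. Part~2 shows that all vertices of $C$ have degree~$3$ in $G$. Part~3 excludes triangles and copies of $K_{2,3}$ from $C$, and Part~4 finds a path whose splicing gives a contradiction.

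\subsection{Part 1: First properties of $G$}

Both $\ac$ and $\Omega$ are additive over components, so $G$ is connected. By Proposition~\ref{prop:bad}, $G \notin \cB$. A connected graph of order $2$, $3$ or $4$ has vertex weight at most~$28$, and so total weight at most~$21$, unless it is $K_{1,3}$ or the path $P_4$. Since $K_{1,3}$ is bad, and since $\ac(P_4) = 2$ and $\Omega(P_4) = 23$, we have $n \ge 5$.

Each of our reductions produces a connected subcubic graph $G'$ on a vertex set $V(G) \setminus X$, where $X \ne \emptyset$. Its \emph{gain} is
\[
\gain(G') = \sum_{t \in V(G')} \big(\omega_{G'}(t) - \omega_G(t)\big).
\]

\begin{claim}
\label{c:cost}
If $G' \ne K_{3,3}$ is such a graph and $\ac(G) \ge \ac(G')+k$, then
\[
\omega_G(X) - \gain(G') + b(G') \ge 22k+1.
\]
\end{claim}

\begin{proof}
By~\eqref{eq:Omega}, the left side equals $\Omega(G) - \Omega(G')$. The minimality of $G$ gives
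\[
\Omega(G) > 22\,\ac(G) \ge 22\,\ac(G') + 22k \ge \Omega(G') + 22k. \qedhere
\]
\end{proof}

In every application $G'$ has a bridge or a vertex of degree at most~$2$, so $G' \ne K_{3,3}$. Also $b(G') \le 1$, and $\gain(G') \ge 0$ when $G' = G-X$ by Fact~\ref{fact:delete}. Unless stated otherwise, $k=1$.

\begin{claim}
\label{c:block}
The graph $G$ has a terminal block.
\end{claim}

\begin{proof}
Otherwise, take $X$ and $k$ from Lemma~\ref{lem:end}, and let $G' = G-X$. In case~(a) we have $\omega_G(X) \le 15$, and in case~(c) we have $\omega_G(X) \le 14k+7 \le 22k-1$. Both contradict Claim~\ref{c:cost}.

In case~(b) we have $\omega_G(X) = 22$, so Claim~\ref{c:cost} forces $G' \in \cB$ and $\gain(G') = 0$. The neighbor $t$ of $X$ loses an edge without gaining weight. Hence $G' = K_1$ or $t$ is a free port of $G'$. The graph $G$ is obtained by joining a new hub to $t$ and to two new leaves. So $G \in \cB$, a contradiction.
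\end{proof}

Fix a terminal block $C$, with exit edge $rr'$ if it has one. From now on, degrees are taken in $G$ unless another graph is named.

\begin{claim}
\label{c:unit}
$C \notin \{K_{2,3}, K_4^+\}$.
\end{claim}

\begin{proof}
Suppose otherwise. As $G \notin \cB$, the root $r$ exists. Let $X = V(C) \setminus \{r\}$ and $G' = G-X$. Fact~\ref{fact:delete} applies to an edge from a pole to a port other than $r$. We have $\omega_G(X) = 24$, and $r$ is a leaf of $G'$, so $\gain(G') \ge 2$. By Claim~\ref{c:cost}, $G'$ is bad. But $G$ arises from $G'$ by replacing a leaf with a unit, so $G$ is bad too, a contradiction.
\end{proof}

\subsection{Part 2: Vertices of degree two}

\begin{claim}
\label{c:port}
No vertex of $C$ is a free port.
\end{claim}

\begin{proof}
Suppose that $C$ contains a copy $F$ of $K_{2,3}$ with poles $a,a'$ and ports $p_1,p_2,p_3$, where $p_3$ has degree~$2$. By Claim~\ref{c:unit}, $F$ does not span $C$. Since $C$ is $2$-connected, $p_1$ and $p_2$ have neighbors $q_1$ and $q_2$ in $V(C) \setminus V(F)$. In particular $r \notin V(F)$. By symmetry, assume that $q_1 \ne r$ or $q_1 = q_2$.

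Let $X = \{a,a',p_2,p_3\}$ and $G' = G-X$. As $G-p_2$ is connected, so is $G'$. Fact~\ref{fact:delete} applies to the edge $ap_3$. Again $\omega_G(X) = 24$, and $\gain(G') \ge 2$ because $p_1$ is a leaf of $G'$. So $G'$ is bad by Claim~\ref{c:cost}, and $q_1$ is a hub of $G'$. Then $q_1$ has degree~$3$ in $G'$, so $q_1 \ne q_2$, and therefore $q_1 \ne r$. The graph $G'-q_1$ has three components, while $X$ has only the two neighbors $p_1$ and $q_2$. Thus $q_1$ is a cut vertex of $G$, a contradiction.
\end{proof}

\begin{claim}
\label{c:adjacent}
If $u \in V(C)$ has degree~$2$, then its two neighbors are nonadjacent and have degree~$3$.
\end{claim}

\begin{proof}
Let $v$ and $z$ be the neighbors of $u$, and let $X = \{u,v,z\}$. If $vz \in E(G)$, name these neighbors so that $z \ne r$. If $vz \notin E(G)$ and $v$ has degree~$2$, then $z$ differs from the second neighbor of $v$. By exchanging the roles of $u$ and $v$ if necessary, we may again assume that $z \ne r$.

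In both cases $G-z$ is connected, and $v$ has at most one neighbor outside $X$. Hence $G-X$ is connected, and Fact~\ref{fact:delete} applies to $uv$. Since $\omega_G(X) \le 21$, this contradicts Claim~\ref{c:cost}.
\end{proof}

\begin{claim}
\label{c:root}
There is no $4$-cycle $uxrv$ in $C$ in which $u$ has degree~$2$.
\end{claim}

\begin{proof}
Suppose that there is one. By Claim~\ref{c:adjacent}, $x$ and $v$ have neighbors $x_1$ and $v_1$ off this cycle. By Claim~\ref{c:port}, $x_1 \ne v_1$. Let $X = \{u,x,v\}$, and obtain $G'$ from $G-X$ by adding the edges $rx_1$ and $rv_1$. Then $G-u$ is a subdivision of $G'$, so $G'$ is connected.

Let $M'$ be an acyclic matching of $G'$. If $rx_1 \in M'$, replace it with $xx_1$ and $rv$. Proceed symmetrically if $rv_1 \in M'$. Otherwise add $ux$, and leave $v$ uncovered. In each case a cycle on the covered vertices would avoid $u$, and so would give a cycle of $G'[V(M')]$. Thus $\ac(G) \ge \ac(G')+1$.

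A copy of $K_{2,3}$ in $G'$ that is not in $G$ contains $r$. As $rr'$ is a bridge, $r$ is a port of this copy and its poles are $x_1$ and $v_1$. Only the other two ports can lose weight, so $\gain(G') \ge -2$. Since $\omega_G(X) = 19$, this contradicts Claim~\ref{c:cost}.
\end{proof}

Every path $xuvy$ that we splice below has $u,v \in V(C)$ and side set $Z \subseteq V(C) \setminus \{r\}$. After such a splice, at most one edge joins the remaining vertices of $C$ to the rest of the graph. Consequently:
\begin{equation}
\label{eq:inside}
\text{every copy of $K_{2,3}$ in $G'$ that meets $V(C)$ has all its vertices in $V(C)$.}
\end{equation}

\begin{claim}
\label{c:cubic}
Every vertex of $C$ has degree~$3$.
\end{claim}

\begin{proof}
Suppose that $u \in V(C)$ has exactly two neighbors $x$ and $v$. They are nonadjacent and have degree~$3$ by Claim~\ref{c:adjacent}. Moreover $N_G(x) \ne N_G(v)$ by Claim~\ref{c:port}. If $r \in \{x,v\}$, let $v = r$ and $y = r'$. Otherwise, by Claim~\ref{c:root} we may assume that $v$ is not adjacent to $r$, and we choose $y \in N_G(v) \setminus N_G(x)$. In both cases $xuvy$ is an induced path, and its side set is a single vertex $z \in V(C) \setminus \{r\}$. Let $G'$ be the connected graph obtained by splicing this path, and let $z'$ be a neighbor of $z$ other than $v$.

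At most two vertices lose weight. This follows from Facts~\ref{fact:splice} and~\ref{fact:two} if $G' \ne K_{2,3}$. If $G' = K_{2,3}$, then one of its three ports is $z'$, which has degree~$3$ in $G$ and cannot lose weight. Thus $\gain(G') \ge -2$. Since $\omega_G(\{u,v,z\}) = 13 + \omega_G(z) \le 20$, Claim~\ref{c:cost} now forces three things: $z$ has degree~$2$, exactly two vertices lose weight, and $G'$ is bad. The two vertices that lose weight are free ports of a unit $F$ of $G'$ containing $xy$.

By Claim~\ref{c:adjacent}, $z'$ has degree~$3$ in $G$, and so it has degree~$2$ in $G'$. Hence $z'$ is a free port of a unit $F'$ of $G'$. Suppose that $F' \ne F$. Then $F'$ is a $K_{2,3}$ contained in $C$. By Claim~\ref{c:port} and Proposition~\ref{prop:bad}(b), its other two ports are adjacent in $G'$ to two distinct hubs, which lie in $V(C) \cup \{r'\}$. Every hub of $G'$ is a cut vertex of $G$, because deleting it from the subdivision $G-z$ leaves three components, while $z$ has only two neighbors. So the two hubs are $r$ and $r'$. This is impossible, as hubs are not adjacent.

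Thus $F$ has three free ports, and $G' = K_{2,3}$. Since $x$ has degree~$3$ in $G$, either $x = z'$ or $x$ is a pole of $G'$. If $x = z'$, then $G = R_8$, which is bad. So $x$ is a pole and $y$ is a port. Claim~\ref{c:adjacent}, applied to $z$, gives $z' \ne y$. If $x'$ is the other pole, then $\{ux, zz', yx'\}$ is an acyclic matching of $G$. Hence $22\,\ac(G) \ge 66 > 45 = \Omega(G)$, a contradiction.
\end{proof}

All vertices of $C$ now have reduced weight~$6$. By~\eqref{eq:inside} and Fact~\ref{fact:splice}, no vertex loses weight in any of the remaining splices.

\subsection{Part 3: Triangles and copies of $K_{2,3}$}

\begin{claim}
\label{c:triangle}
The block $C$ contains no triangle.
\end{claim}

\begin{proof}
Suppose that $C$ contains a triangle. Each of its vertices has one \emph{outer} neighbor, off the triangle. Suppose that we can label the triangle $uvz$ so that $z \ne r$ and the outer neighbors $x$ of $u$ and $y$ of $v$ are distinct and nonadjacent. Splicing $xuvy$ then removes reduced weight~$18$ and leaves a connected graph, contrary to Claim~\ref{c:cost}.

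If $r$ lies on the triangle, then such a labeling exists with $u = r$. So $r$ is not on the triangle, and any two of the three outer neighbors are equal or adjacent. If all three are equal, then $G = K_4$, although $n \ge 5$. If exactly two are equal, then $C = K_4^+$, contrary to Claim~\ref{c:unit}. Otherwise $G$ is the triangular prism, for which $\ac(G) \ge 2$ and $\Omega(G) = 29$. This is again a contradiction.
\end{proof}

\begin{claim}
\label{c:K23}
The block $C$ contains no copy of $K_{2,3}$.
\end{claim}

\begin{proof}
Suppose that $F$ is such a copy, with poles $a,a'$ and ports $p_1,p_2,p_3$. By Claims~\ref{c:cubic} and~\ref{c:triangle}, each $p_i$ has a neighbor $q_i$ outside $F$.

We can number the ports so that $p_1 \ne r$ and $q_1 \notin \{q_2,q_3\}$. If $r$ is not a port, this holds because $G \ne K_{3,3}$. If $r$ is a port, let $p_3 = r$. Then $q_1 \ne q_2$, since otherwise the third edge at $q_1$ would be a bridge of $C$.

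The two neighbors of $q_1$ other than $p_1$ lie outside $F$. We name them $y$ and $z$ so that
\begin{equation}
\label{eq:choice}
z \in V(C) \setminus \{r\}, \quad \text{and} \quad q_2y \notin E(G) \text{ if } q_2 = q_3.
\end{equation}
If $q_1 = r$, take $y = r'$. If $r$ is one of the two neighbors, take $y = r$. In this case~\eqref{eq:choice} holds because, if $q_2 = q_3$ were adjacent to $r$, then $q_1z$ would be a bridge of $C$. In the remaining case both neighbors lie in $V(C) \setminus \{r\}$. If $q_2 = q_3$, then this vertex is adjacent to at most one of them, so again a suitable $y$ exists.

The path $ap_1q_1y$ is induced and has side set $\{a',z\}$. The graph $G-z$ is connected. It stays connected when $a'$ is deleted, because $a$ has the same neighbors as $a'$. Splicing the path therefore gives a connected graph $G'$, and it removes reduced weight~$24$.

Both $p_2$ and $p_3$ have degree at most~$2$ in $G'$. If $p_i$ were a free port of $G'$ for some $i \in \{2,3\}$, then $N_{G'}(q_i) = N_{G'}(a) = \{p_2,p_3,y\}$, contrary to~\eqref{eq:choice}. Thus $\gain(G') \ge 2$. Claim~\ref{c:cost} now shows that $G'$ is bad and that $\gain(G') = 2$.

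If $G' = R_8$, then $G'$ has no bridge. So $C$ has no root, $G$ is cubic, and $\gain(G') = 4$. If $G' \ne R_8$, then $p_2$ and $p_3$ are leaves of $G'$ by Proposition~\ref{prop:bad}(a), and $\gain(G') \ge 4$. Both cases are contradictory.
\end{proof}

\subsection{Part 4: The final splice}

Let $D$ be a smallest nonempty subset of $V(C) \setminus \{r\}$ with at most two exit edges. It exists because $V(C) \setminus \{r\}$ is such a set. By Claim~\ref{c:cubic}, $|D| \ge 2$.

\begin{claim}
\label{c:path}
There is an induced path $xuvy$ in $C$, with side set $Z = \{z_1,z_2\}$, such that
\begin{enumerate}
\item[{\rm (a)}] $u,v,y,z_1,z_2 \in D$, and $x \notin D$ unless $D = V(G)$;
\item[{\rm (b)}] $z_1$ and $z_2$ are distinct and nonadjacent;
\item[{\rm (c)}] $G-Z$ is connected.
\end{enumerate}
\end{claim}

\begin{proof}
If $D = V(G)$, take any vertex $u$, with neighbors $x,v,z_1$. Suppose that $D \ne V(G)$. The exit edges of $D$ lie in $C$, so they are not bridges. Hence there are exactly two of them, and $G-D$ is connected. Let $ux$ be an exit edge with $u \in D$, and let $v,z_1$ be the other neighbors of $u$. Both lie in $D$, since otherwise $D \setminus \{u\}$ would contradict the choice of $D$. All neighbors of $v$ lie in $D$, since otherwise $D \setminus \{u,v\}$ would contradict it.

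In either case, let $y,z_2$ be the neighbors of $v$ other than $u$. By Claim~\ref{c:triangle}, the vertices $x,z_1,y,z_2$ are distinct. By Claim~\ref{c:K23}, the edges between $\{x,z_1\}$ and $\{y,z_2\}$ form a matching. We may therefore name $y$ and $z_2$ so that neither $xy$ nor $z_1z_2$ is an edge. This gives (a) and~(b).

Suppose that a component of $G-Z$, with vertex set $D'$, does not contain the edge $uv$. If $D \ne V(G)$, then $G-D$ is connected and is joined to $u$, so in all cases $D' \subseteq D$. Each $z_i$ has at most two neighbors in $D'$. Add to $D'$ each $z_i$ that has two. Each $z_i$ then accounts for at most one exit edge of the resulting set. This set is contained in $D \setminus \{u,v\}$ and has at most two exit edges, contrary to the choice of $D$. This proves~(c).
\end{proof}

Let $G'$ be the connected graph obtained by splicing this path. The removed vertices have reduced weight~$24$. Exactly four edges of $G$ join $Z$ to $V(G')$, and their ends lie in $C$. In particular $G' \ne K_{2,3}$. A vertex of $G'$ meeting two of these edges becomes a leaf and gains~$2$. A vertex meeting just one gains~$1$, unless it is a free port of $G'$.

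By~\eqref{eq:inside} and Claim~\ref{c:K23}, every copy of $K_{2,3}$ in $G'$ that meets $V(C)$ contains the edge $xy$. By Fact~\ref{fact:two}, at most two of the four edges end at free ports, so $\gain(G') \ge 2$. Claim~\ref{c:cost} now shows that $G'$ is bad and that exactly two of the four edges end at free ports. By Proposition~\ref{prop:bad}(a), the other two have a common end $\ell$. Thus $\ell$ is the only leaf of $G'$ in $V(C)$, and the unit $F$ containing $xy$ is the only unit of $G'$ that meets $V(C)$.

We next observe that $\ell \in D$, and that every edge of $G'$ with exactly one end in $D$ belongs to $F$. This is clear if $D = V(G)$. Otherwise $xy$ has exactly one end in $D$, and a cycle of $F$ through $xy$ must use the exit edge of $D$ other than $ux$. So that exit edge belongs to $F$. In particular, no exit edge of $D$ meets $Z$, which gives $\ell \in D$.

Let $t$ be the hub of $G'$ adjacent to $\ell$. One of the three components of $G'-t$ contains neither $\ell$ nor $F$. All its vertices can be reached from $\ell$ without using an edge of $F$, so it lies in $D \subseteq V(C)$. By Proposition~\ref{prop:bad}(c), it contains a unit or a leaf of $G'$. This contradicts the uniqueness of $F$ and $\ell$, and completes the proof of Theorem~\ref{thm:key}. \qed

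\section{The bound for each density}
\label{S:density}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $g(G) = 3n(G)-m(G)-3$. We prove that $6\,\ac(G) \ge g(G)$ by induction on the order. This is clear for order at most~$3$, so let $n(G) \ge 4$.

If $G-X$ is nonempty, then deleting $X$ from the connected graph $G$ removes at least $|X|$ edges. Hence $g(G) - g(G-X) \le 2|X|$. It therefore suffices to find $X$ and $k \ge 1$ such that $G-X$ is nonempty and connected, $\ac(G) \ge \ac(G-X)+k$, and $|X| \le 3k$. Lemma~\ref{lem:end} provides these unless $G$ has a terminal block $C$.

If a vertex $z \ne r$ of $C$ has degree~$3$, then $G-z$ is connected and $g(G-z) = g(G)$, so we are done by induction. Otherwise $C$ is a cycle. If it has no root, let $r$ be any of its vertices. Let $u,v,z$ be the next three vertices after $r$ along the cycle, where $z = r$ if $C$ is a triangle. For $X = \{u,v,z\}$, the graph $G-X$ is connected, and Fact~\ref{fact:delete} applies to the edge $uv$.
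\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bound follows from Theorems~\ref{thm:main} and~\ref{thm:sparse}. The two expressions in the maximum agree at $\rho = \frac{15}{11}$.

For every odd $h$ there is a tree $T$ with $h$ hubs in which each vertex of $S$ has degree $1$ or~$3$. To construct it, start with $K_{1,3}$ and repeatedly join a leaf to two new hubs, each with two new leaves. We apply Proposition~\ref{prop:exp} to expansions of $T$.

First replace the vertices of $S$ with copies of $K_{2,3}$, one at a time. Every graph obtained satisfies $6\,\ac = 3n-m-3$. Its density $m/n$ moves from $1-o(1)$ to $\frac{15}{11}-o(1)$ in steps of size $O(1/h)$. Then turn the units at the leaves of $T$ into copies of $K_4^+$, one at a time. These graphs belong to $\cF$, so they satisfy $11\,\ac = 3n-4$. Their density increases in steps of size $O(1/h)$, and the last of them is cubic. Letting $h \to \infty$ gives the required sequence for every $\rho \in [1,\frac32]$.
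\end{proof}

\end{document}
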